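\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ba}{\mathbf a}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Homogeneous universes with a charged perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All space-time homogeneous solutions of the Einstein--Maxwell equations with a rigidly moving charged perfect fluid, $\rho+p>0$, are found in closed form. Up to scale they make up seven one-parameter families. One is the known G\"odel-type family, and four others rotate and carry an electric field. If the symmetry group is not solvable, as for $SO(2,1)\times\mathbb R$, rigidity need not be assumed and the G\"odel-type solutions are the only ones. Finally, all fluid and Maxwell sources of the G\"odel-type metrics are determined with no symmetry assumption. The attainable stretch factors are exactly $\mu^2>4/3$, which extends the known range $\mu^2\ge2$.
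\end{abstract}

\section{Introduction}

G\"odel's rotating universe \cite{God} belongs to the family of homogeneous `G\"odel-type' metrics
\begin{equation}\label{gt}
ds^2=-\vartheta^2+(\theta^1)^2+(\theta^2)^2+dz^2,\qquad d\vartheta=\mu\,\theta^1\wedge\theta^2,\quad\mu>0,
\end{equation}
where $\theta^1,\theta^2$ is an orthonormal coframe on a surface of constant curvature $k$. For $k=-1$ one can take
\begin{equation}\label{pol}
\theta^1=dr,\qquad\theta^2=\sinh r\,d\phi,\qquad\vartheta=dt+\mu(\cosh r-1)\,d\phi .
\end{equation}
Then $\mu$ is the factor by which three-dimensional anti-de Sitter space has been stretched, and G\"odel's own metric has $\mu^2=2$. Romano and Goebel \cite{RG} constructed these metrics as invariant metrics on $SO(2,1)\times\mathbb R$. They showed that for $\mu^2>2$ the source can be a uniformly charged perfect fluid in a magnetic field. Such solutions go back to \cite{SR,BB,RGT}. Rebou\c cas and Tiomno \cite{RT} treated all $k$, and reached $1\le\mu^2<2$ by adding a scalar field.

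These papers start from a metric and exhibit a source. Here we ask which homogeneous universes a charged fluid can produce. Without the Maxwell field the question is classical. G\"odel stated, and Ozsv\'ath proved, that rigidly moving dust gives only the Einstein and G\"odel universes; solutions with shear are treated in \cite{Oz65,FK}. Without the fluid, the simply transitive case is treated by Anderson and Torre \cite{AT}. With both present, there are homogeneous magnetohydrodynamic models, in which the electric field vanishes \cite{Oz67}, and cylindrically symmetric charged generalizations of G\"odel's solution \cite{MT,KH}. We know of no classification for a charged fluid.

Throughout, the signature is $(-+++)$, a cosmological constant is absorbed in the density $\rho$ and pressure $p$, and
\[
w\equiv\rho+p>0 .
\]
The electric current is $qu$, where $u$ is the fluid velocity. A solution is \emph{charged} if $q\ne0$. It is \emph{homogeneous} if its symmetry group, the group of isometries preserving $u$ and the Maxwell field $F$, is transitive on space-time. It is \emph{rigid} if $u$ is parallel to a Killing field which preserves $F$. Solutions are classified locally and up to a constant scale factor.

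In section 2 we set up the field equations. In section 3 we prove the charged counterpart of G\"odel's uniqueness theorem: there are exactly seven families of rigid homogeneous charged solutions, and the solutions of \cite{RG} lie in the first. In section 4 we drop rigidity and show that no other charged solution has a nonsolvable transitive symmetry group. In section 5 we list every fluid and Maxwell source of (\ref{gt}). [Nonrigid solutions with a solvable symmetry group are not classified here.]

\section{Construction of the field equations}

The Einstein--Maxwell equations can be written as
\begin{equation}\label{fe}
R_{ab}=w\,u_au_b+F_{ac}F_b{}^c+\kappa\,g_{ab},\qquad dF=0,\qquad(\dv F)^a\equiv\nabla_bF^{ab}=qu^a,
\end{equation}
where $\kappa=\half w-p-\tfrac14F_{ab}F^{ab}$. No equation of state is imposed, so $\kappa$ is free and determines $p$.

For a rigid solution we pass to the three-dimensional space $\Sigma$ of flow lines, with its Riemannian metric $h$. This is the usual quasi-Maxwell reduction, which Costa and Nat\'ario \cite{CN} applied to homogeneous neutral fluids. Let $\vartheta=-u_a\,dx^a$, identify vectors and one-forms on $\Sigma$, and let $*$ be the Hodge operator of $h$. Then
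\begin{equation}\label{dec}
ds^2=-\vartheta^2+h,\qquad d\vartheta=\ba\wedge\vartheta+*\bO,\qquad F=\bE\wedge\vartheta+*\bB .
\end{equation}
Here $\ba$ is the acceleration, which is closed, and $|\bO|$ is twice the angular velocity. The standard components of the Ricci tensor are
\begin{equation}\label{ric}
\begin{aligned}
\Ric(u,u)&=\dv\ba+\ba^2+\half\bO^2,\\
\Ric(u,\cdot)|_\Sigma&=-\half*(d\bO+2\ba\wedge\bO),\\
\Ric|_\Sigma&=\Ric_h-\nabla\ba-\ba\otimes\ba+\half(\bO^2h-\bO\otimes\bO).
\end{aligned}
\end{equation}
The corresponding components of $F_{ac}F_b{}^c$ are $\bE^2$, $-*(\bE\wedge\bB)$ and $\bB^2h-\bB\otimes\bB-\bE\otimes\bE$. With $\lambda=\kappa+\bB^2-\half\bO^2$, Eq.~(\ref{fe}) and the identity $dd\vartheta=0$ therefore become
\begin{gather}
\dv\bO=\ba\cdot\bO,\qquad\dv\bB=\bE\cdot\bO,\label{div}\\
d\bE+\ba\wedge\bE=0,\qquad d\bB+\ba\wedge\bB=0,\qquad d\bO+2\ba\wedge\bO=2\bE\wedge\bB,\label{curl}\\
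\Ric_h-\nabla\ba-\ba\otimes\ba=\half\bO\otimes\bO-\bE\otimes\bE-\bB\otimes\bB+\lambda h,\label{ein}
\end{gather}
together with three equations which give the matter variables,
\begin{equation}\label{mat}
\begin{gathered}
w=\dv\ba+\ba^2+\bO^2-\bE^2-\bB^2+\lambda,\\
2p=\dv\ba+\ba^2-\lambda,\qquad q=\dv\bE+\bB\cdot\bO .
\end{gathered}
\end{equation}

In a homogeneous solution all scalars are constant, so the contracted Bianchi identity gives
\begin{equation}\label{eul}
w\,\ba=q\,\bE .
\end{equation}
The symmetries permute the flow lines. Their generators thus project to a transitive algebra of Killing fields of $\Sigma$ which preserves $\ba,\bO,\bE,\bB$.

If $q\ne0$, then $\Sigma$ carries an invariant closed one-form $dz$ of unit length. When $\ba\ne0$ we take it along $\ba$. When $\ba=0$ we have $\bE=0$ and $q=\bB\cdot\bO$, so $\bB$ is nonzero and closed, and we take $dz$ along $\bB$. In both cases
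\begin{equation}\label{ae}
\ba=\alpha\,dz,\qquad\bE=E\,dz ,
\end{equation}
and the first of Eqs.~(\ref{curl}) holds identically. By a choice of scale, either $\alpha=E=0$, or $\alpha=1$ and $E\neq0$.

\section{Solutions with rigid motion}

Consider the metrics and fields
\begin{equation}\label{met}
\begin{gathered}
ds^2=-\vartheta^2+(\theta^1)^2+(\theta^2)^2+dz^2,\qquad\theta^1=e^{s_1z}dx,\quad\theta^2=e^{s_2z}dy,\\
\vartheta=e^{\alpha z}\,[\,dt+\Omega_3\,x\,dy+\Omega_2\,\xi(z)\,dx\,],\qquad\xi'=e^{(s_1-\alpha)z},\\
F=E\,dz\wedge\vartheta+B_2\,dz\wedge\theta^1+B_3\,\theta^1\wedge\theta^2 .
\end{gathered}
\end{equation}
We now show the following.

\medskip\noindent
\emph{The rigid homogeneous charged solutions are precisely the G\"odel-type family
\[
\mathrm{I}:\quad\text{metric (\ref{gt})},\quad F=B_3\,\theta^1\wedge\theta^2,\quad B_3^2=k+\half\mu^2>0,\quad w=\half\mu^2,\quad p=-\half k,
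\]
and the six families (\ref{met}) with the constants in the table. Constants not shown are zero, and square roots may have either sign. In families II--VII the pressure is $p=\half(\alpha+s_1)(\alpha+s_1+s_2)$. The charge density is $q=\mu B_3$ in I and II, and $q=w/E$ in III--VII.}

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|l|c|c}
&$(\alpha;s_1,s_2)$&$E^2$&rotation, magnetic field&$w$&range\\\hline
II&$(0;1,-1)$&$0$&$\Omega_3=\mu,\ B_3^2=2+\half\mu^2$&$\half\mu^2-2$&$\mu>2$\\
III&$(1;s,s)$&$1-s$&none&$2s(1-s)$&$0<s<1$\\
IV&$(1;\half,\half)$&$\half$&$\Omega_3=\mu,\ B_3=\mu E$&$\half(1+\mu^2)$&$\mu>0$\\
V&$(1;2,-1)$&$s$&$\Omega_3^2=\frac{4-2s}{2s-1},\ B_3=E\Omega_3,$&$\frac{15s}{2s-1}$&$\half<s<2$\\
&&&$B_2^2=\frac6{2s-1},\ \Omega_2=2EB_2$&&\\
VI&$(1;s,-1)$&$2$&$B_2^2=\frac{s(s+1)}3,\ \Omega_2=2EB_2$&$\frac23(2s-1)(s+3)$&$s\notin[-3,\half]$\\
VII&$(1;s,-2)$&$s+5$&$\Omega_2^2=2(s-1)(s+2)$&$(s-2)(s+5)$&$s>2$
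\end{tabular}
\end{center}

\paragraph{The geometry of $\Sigma$.}
We first show that one of two things happens. Either
\begin{itemize}
\item[(a)] $\Sigma$ is the product of the $z$-line and a surface of constant curvature $k$, and all the vectors point along $dz$; or
\item[(b)] there is an orthonormal coframe $\theta^1,\theta^2,\theta^3=dz$ in which all the vectors have constant components, and $d\theta^i=D^i{}_j\,dz\wedge\theta^j$ for a constant $2\times2$ matrix $D$.
\end{itemize}
The isotropy algebra on $\Sigma$ fixes $dz$, so it is $so(2)$ or zero. If it is $so(2)$, all the vectors point along $dz$ and $h=dz^2+e^{2sz}h_0$. The surfaces of constant $z$ all have the same constant curvature. Hence $s=0$, which is (a), or $h_0$ is flat, which is (b).

If the isotropy is zero, $\Sigma$ is locally a Lie group and $\ker dz$ is a two-dimensional ideal. If this ideal is abelian we have (b). Otherwise all its derivations are inner, so the derived algebra of the group is one-dimensional. There is then an invariant orthonormal coframe $dz,dy,\theta$ with
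\[
d\theta=(l_1\,dz+l_2\,dy)\wedge\theta+n\,dz\wedge dy,\qquad l_2\ne0 .
\]
The $dy\wedge\theta$ components of (\ref{curl}) show that $\bB$ and $\bO$ have no $\theta$ component. If $\alpha=1$, the $dz\wedge dy$ components show that first $\bB$, and then $\bO$, points along $dz$. If $\alpha=0$, then $\bB$ points along $dz$ by construction; $\dv\bB=0$ gives $l_1=0$, and $\dv\bO=0$ removes the $dy$ component of $\bO$. In both cases (\ref{ein}) requires the $zy$ and $z\theta$ components of $\Ric_h$ to vanish. These are $-l_1l_2$ and $nl_2$. So $l_1=n=0$, which is (a).

In case (a), $q=B_3\Omega_3\ne0$, and (\ref{div}) gives $\alpha=0$. Eq.~(\ref{ein}) reads $\lambda=k$ and $B_3^2=k+\half\Omega_3^2$. This is family I.

In case (b) put $S=\half(D+D^T)$ and $\tau=\tr D$, and let $\perp$ denote the components $1,2$. Then $\nabla dz=S$, and a vector $V$ with constant components has $\dv V=\tau V_3$ and $dV=dz\wedge D^TV_\perp$. The tensor $\Ric_h$ is block diagonal, with blocks $\half[D,D^T]-\tau S$ and $-\tr S^2$. So Eqs.~(\ref{div})--(\ref{ein}) are
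\begin{gather}
(\tau-\alpha)\Omega_3=0,\qquad\tau B_3=E\Omega_3,\qquad\Omega_3\Omega_\perp=2B_3B_\perp,\label{b1}\\
(D^T+\alpha)B_\perp=0,\qquad(D^T+2\alpha)\Omega_\perp=2EB_\perp,\label{b2}\\
\half[D,D^T]-(\tau+\alpha)S=\half\Omega_\perp\otimes\Omega_\perp-B_\perp\otimes B_\perp+\lambda,\label{b3}\\
-\tr S^2-\alpha^2=\half\Omega_3^2-B_3^2-E^2+\lambda .\label{b4}
\end{gather}

\paragraph{No acceleration.}
Let $\alpha=0$, so that $B_\perp=0$ and $q=B_3\Omega_3\neq0$. Eq.~(\ref{b1}) gives $\tau=0$ and $\Omega_\perp=0$. Eq.~(\ref{b3}) and its trace give $\lambda=0$ and $[D,D^T]=0$. A traceless normal $2\times2$ matrix is skew or symmetric. If $D$ is skew we are in case (a) with $k=0$. Otherwise we can rotate and scale it to $\mathrm{diag}(1,-1)$, and (\ref{b4}) and (\ref{mat}) give family II.

\paragraph{Acceleration, with all vectors parallel.}
From now on $\alpha=1$. If $\Omega_3=0$ then $B_3=0$, since otherwise (\ref{b1}) would give $\tau=0$ and $B_\perp=0$, and so $q=0$. Hence (\ref{b1}) and (\ref{eul}) imply
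\begin{equation}\label{w}
B_3=E\Omega_3,\qquad\tau=1\ \text{ if }\Omega_3\ne0,\qquad w=\tau E^2+E\,\bB\cdot\bO .
\end{equation}
Suppose $B_\perp=\Omega_\perp=0$. Then $\tau>0$ by (\ref{w}). Contract (\ref{b3}) with the traceless part of $S$. The commutator drops out, so this traceless part vanishes and $S=s\,\mathbf 1$. The skew part of $D$ can now be removed by a $z$-dependent rotation of the coframe. We get $\lambda=-s(2s+1)$, and (\ref{b4}) becomes
\[
E^2-1+s=(\half-E^2)\,\Omega_3^2 .
\]
For $\Omega_3=0$ this is family III. For $\Omega_3\ne0$ we have $s=\half$, hence $E^2=\half$, which is family IV.

\paragraph{Acceleration, with a transverse vector.}
Take $\theta^2$ along $B_\perp$, or along $\Omega_\perp$ if $B_\perp=0$. By (\ref{b2}) it is an eigenvector of $D^T$, so
\[
D=\begin{pmatrix}s_1&\nu\\0&s_2\end{pmatrix},\qquad B_1=0 .
\]
The $11$ component of (\ref{b3}) gives $\lambda=\half\nu^2-(\tau+1)s_1-\half\Omega_1^2$. What remains of (\ref{b2})--(\ref{b4}) is
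\begin{gather}
(s_2+1)B_2=0,\qquad(s_1+2)\Omega_1=0,\qquad\nu\Omega_1+(s_2+2)\Omega_2=2EB_2,\label{t1}\\
(2s_1+1)\nu=-\Omega_1\Omega_2,\label{t2}\\
\half(\Omega_2^2-\Omega_1^2)-B_2^2=(\tau+1)(s_1-s_2)-\nu^2,\label{t3}\\
E^2+(E^2-\half)\Omega_3^2=1+s_2^2-s_1(1+s_2)+\nu^2-\half\Omega_1^2 .\label{t4}
\end{gather}
There are three cases.

\smallskip
(i) $B_2=0$. Then $\Omega_1=0$ and $\Omega_2\ne0$, so $s_2=-2$, and $\Omega_3=0$ by (\ref{b1}). Since $w=\tau E^2>0$ we have $s_1>2$, so $\nu=0$ by (\ref{t2}). Eqs.~(\ref{t3}) and (\ref{t4}) give family VII.

\smallskip
(ii) $B_2\ne0$, $\Omega_1=0$. Then $s_2=-1$, $\Omega_2=2EB_2$, and
\[
(2E^2-1)B_2^2=s_1(s_1+1)-\nu^2,\qquad E^2+(E^2-\half)\Omega_3^2=2+\nu^2 .
\]
The second equation forces $E^2>\half$. The first then excludes $s_1=-\half$, so $\nu=0$ by (\ref{t2}). Also $w=E^2(\tau+\Omega_3^2+2B_2^2)$. For $\Omega_3=0$ this is family VI. For $\Omega_3\ne0$ we have $s_1=2$, which is family V.

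\smallskip
(iii) $B_2\ne0$, $\Omega_1\ne0$. We show that this contradicts $w>0$. Here $s_1=-2$ and $s_2=-1$, so $\Omega_3=0$ and $3\nu=\Omega_1\Omega_2$. With $X=\Omega_1^2$ and $Y=\Omega_2^2$, Eqs.~(\ref{t1})--(\ref{t4}) give
\begin{equation}\label{res}
2EB_2=\Omega_2(1+X/3),\qquad E^2=2+XY/9-X/2,\qquad B_2^2=E^2+Y/2-4 .
\end{equation}
By (\ref{w}), $w>0$ means $EB_2\Omega_2>3E^2$. Eliminating $EB_2$, this is $Y(3+X)>18E^2$. Eliminating $\Omega_2$ instead, it is $2B_2^2>3+X$. In terms of $X$ and $Y$ the two inequalities are
\[
(Y-9)(3-X)>9,\qquad(Y-9)(2X+9)>-18 .
\]
The first excludes $X=3$. For $X>3$ they give $18/(2X-6)<9-Y<18/(2X+9)$, which is impossible. For $X<3$ the first gives $Y>12$, so that $E^2>2+5X/6$ and $B_2^2>Y/3$. Squaring the first of Eqs.~(\ref{res}) then gives $(1+X/3)^2>8/3+10X/9$. But $(1+X/3)^2\le1+X$ for $0\le X\le3$.

\smallskip
The cases are now exhausted. In II--VII the matrix $D$ is diagonal and $\Omega_1=0$, and (\ref{dec}) integrates to (\ref{met}). Conversely, each row of the table satisfies (\ref{b1})--(\ref{b4}) with $\lambda=-(\tau+\alpha)s_1$. It is therefore a solution, with $w,p,q$ given by (\ref{mat}). It is rigid because $u\parallel\partial_t$. It is homogeneous because the coframe $\vartheta,\theta^1,\theta^2,dz$ has constant structure functions, and $u$ and $F$ have constant components in it. This completes the proof.

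\medskip
Family I is that of \cite{SR,BB,RGT,RG}. Family III is the static Lifshitz solution of \cite{HT}, with dynamical exponent $1/s$. Family II is charged dust with no cosmological constant, and its metric tends to that of \cite{McT} as $\mu\to2$. It has $E=0$ and so lies in the setting of \cite{Oz67}; we claim no priority for it. We have not met IV--VII in the literature, although some of them may occur as special cases of solutions with less symmetry.

Family VII has no magnetic field, and after rescaling it tends to G\"odel's universe as $s\to\infty$. It is thus a purely electric counterpart of the magnetic deformation in \cite{RG}. Family VI has crossed fields, and as $s\to\pm\infty$ it tends in the same way to the solution of \cite{RG} with $\mu^2=8/3$. Family V has $p=3$ and $\rho>7$, so it obeys the usual energy conditions without a cosmological constant.

It also follows that \emph{every rotating solution in the list contains closed timelike curves.} For family I this is known, since $\mu^2+k>0$ \cite{RT}. For the others write $\vartheta=e^{\alpha z}(dt+A)$. A loop in $\Sigma$ lifts to a closed timelike curve whenever $|\oint A|>\oint e^{-\alpha z}dl$. If $\Omega_3\ne0$, a large circle in the plane $z=0$ has this property. In VI and VII take a rectangle in the plane $y=0$ with long sides at $z_1$ and $z_2$. As these sides grow, the ratio of the two integrals tends to
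\[
|\Omega_2|\,\frac{|\xi(z_2)-\xi(z_1)|}{\xi'(z_1)+\xi'(z_2)} .
\]
This exceeds $1$ for large $|z_2-z_1|$ provided that $\Omega_2^2>(s-1)^2$. The difference $\Omega_2^2-(s-1)^2$ is $\frac13(5s-1)(s+3)$ in VI and $(s-1)(s+5)$ in VII, and both are positive in the stated ranges.

\section{Solutions with a nonsolvable group}

We now drop rigidity and show that \emph{a homogeneous charged solution whose symmetry algebra is not solvable belongs to family I.} In particular this covers every left-invariant metric, velocity and Maxwell field on $SO(2,1)\times\mathbb R$. [For a neutral fluid the same group does carry solutions with shear \cite{Oz65,FK}.]

The isotropy fixes $u$ and $F\ne0$, so it is at most the rotation group of a spacelike plane. The symmetry algebra thus has dimension four or five, and its Levi factor $\mathfrak s$ is $so(2,1)$ or $so(3)$. In dimension four it is $\mathfrak s\oplus\mathbb R$.

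In dimension five, the adjoint action of the isotropy generator has eigenvalues $\pm i,0,0,0$. No element of $sl(2,\mathbb R)\ltimes\mathbb R^2$ has these eigenvalues, so the algebra is a direct sum $\mathfrak s\oplus\mathfrak r$. If the generator lay in $\mathfrak s$, space-time would be a product of two surfaces and $F$ a constant combination of their area forms, giving $q=0$. So the generator has a component in $\mathfrak r$. Any $Z\in\mathfrak r$ independent of that component gives a simply transitive subalgebra $\mathfrak s\oplus\mathbb RZ$.

We may therefore take all fields to be left invariant on a group with Lie algebra $\mathfrak s\oplus\mathbb RZ$. The group is unimodular, so invariant vector fields have no divergence. For an invariant one-form $\beta$ and two-form $H$ this gives
\begin{equation}\label{adj}
\beta(\dv H)=\langle H,d\beta\rangle,\qquad\langle H,H'\rangle\equiv\half H_{ab}H'^{ab}.
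\end{equation}
The one-form which vanishes on $\mathfrak s$ is closed, so $\dv H\in\mathfrak s$. In particular $u\in\mathfrak s$.

Put $\zeta=g(Z,\cdot)$, $N=d\zeta$ and $U=\zeta(u)$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, the closed forms $F$ and $N$ annihilate $Z$. The central field $Z$ is a Killing field, so $\dv N=2\,\Ric(Z)=2wUu+2\kappa Z$. As this must lie in $\mathfrak s$,
\begin{equation}\label{kap}
\kappa=0,\qquad\dv N=2wU\,u .
\end{equation}

It suffices to prove that $u$ is a Killing field and that $F(u,\cdot)=0$. The solution is then rigid with $\ba=0$, so it lies in I or II. In II the space $\Sigma$ is Sol, whose isometry group is solvable, whereas $\mathfrak s$ acts faithfully on $\Sigma$.

\paragraph{$Z$ not null.}
Normalize $g(Z,Z)=-\eta$ with $\eta=\pm1$. In this paragraph $h=g+\eta\zeta^2$ denotes the metric on the quotient by $Z$, which we identify with $\mathfrak s$. It is Riemannian if $\eta=1$. If $\eta=-1$ it is Lorentzian and $u$ is timelike for it.

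Following Milnor \cite{Mil}, write $[X,Y]=L(X\times Y)$, where $h(X\times Y,\cdot)=\mathrm{vol}_h(X,Y,\cdot)$. The operator $L$ is self-adjoint and invertible. Milnor's formula for the Ricci operator, in the form given in \cite{CN}, is
\[
\Ric_h=\eta\,(L^2-\half\tr L^2+\mathrm{adj}\,L).
\]
It is a polynomial identity in the structure constants, so the Lorentzian case follows by complexification.

Write $F=\mathrm{vol}_h(\cdot,\cdot,b)$ and $b^2=h(b,b)$. Eq.~(\ref{adj}) gives $qu=-\eta Lb$. A two-form annihilating $Z$ is thus determined by its divergence, and (\ref{kap}) gives $N=(2wU/q)F$. With $c=w/q^2$, Eq.~(\ref{adj}) for $H=F$ and $\beta=\zeta$ becomes
\begin{equation}\label{U}
U\,(1-2\eta c\,b^2)=0 .
\end{equation}
On vectors orthogonal to $Z$ the Kaluza--Klein formula is $R_{ab}=(\Ric_h)_{ab}+\half\eta N_{ac}N_b{}^c$. Einstein's equation is therefore
\begin{equation}\label{L}
\eta\,(L^2-\half\tr L^2+\mathrm{adj}\,L)=c\,Lb\otimes Lb+\gamma\,(b^2-b\otimes b),\qquad\gamma=\eta-2w^2U^2/q^2 .
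\end{equation}
The left side commutes with $L$. Hence so does the right side, that is, $(cL^2b+\gamma b)\wedge Lb=0$.

Suppose that $b$ and $Lb$ are independent. Then they span an $L$-invariant plane, on which $L$ has determinant $\delta=\gamma/c\ne0$ and some trace $\tau$. The plane contains $u$, so it is nondegenerate. Let $\ell$ be the eigenvalue of $L$ on its normal. Applying both sides to $b$ and to $Lb$, one checks that on the plane
\[
Lb\otimes Lb-\delta\,b\otimes b=h(b,Lb)\,L-\delta\,b^2 .
\]
So on the plane (\ref{L}) reads
\[
\eta\,[(\tau-\ell)L-\half(\tau-\ell)^2]=c\,h(b,Lb)\,L .
\]
Since $L$ is not a multiple of the identity there, $\tau=\ell$ and $h(b,Lb)=0$. The normal component of (\ref{L}) is then $2\eta\delta=c\,\delta\,b^2$, and (\ref{U}) forces $U=0$. Thus $Z$ is spacelike, $\eta=-1$ and $b^2<0$. But then $b$ and $Lb\parallel u$ are orthogonal timelike vectors, which is impossible.

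Hence $Lb=\ell_0b$ and $u\parallel b$, so $F(u,\cdot)=N(u,\cdot)=0$. Let $\ell_1,\ell_2$ be the eigenvalues of $L$ on the Euclidean plane $b^\perp$. Eq.~(\ref{L}) becomes
\[
\ell_0^2-(\ell_1-\ell_2)^2=2\eta c\,b^2\ell_0^2,\qquad(\ell_1+\ell_2-\ell_0)\,[\ell_0\pm(\ell_1-\ell_2)]=2\eta\gamma b^2 ,
\]
where the second equation holds with both signs. If $U\ne0$, the first equation and (\ref{U}) give $\ell_1=\ell_2$. If $U=0$, then $\gamma b^2\ne0$ and the second gives $\ell_1=\ell_2$. So $\mathrm{ad}\,u$ preserves $h$. It also preserves $\zeta$, because $N(u,\cdot)=0$. Hence $u$ is a Killing field.

\paragraph{$Z$ null.}
Now $U\ne0$, and $\langle N,N\rangle=2wU^2>0$ by (\ref{adj}) and (\ref{kap}). Let $e_1,e_2$ be an orthonormal basis of the Euclidean plane $\mathfrak s\cap\ker\zeta$. Up to terms containing $Z$, the inverse metric is $e_1\otimes e_1+e_2\otimes e_2$. Hence $N(e_1,e_2)\ne0$, and the kernel of $N$ in $\mathfrak s$ contains a vector $e_3$ with $\zeta(e_3)=1$. By unimodularity, after a rotation of $e_1,e_2$,
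\[
[e_2,e_3]=\ell_1e_1,\qquad[e_3,e_1]=\ell_2e_2,\qquad[e_1,e_2]=\ell_3e_3,\qquad\ell_1\ell_2\ell_3\ne0 .
\]
Eq.~(\ref{adj}) gives $\dv N=\ell_3^2e_3$. So $u=Ue_3$ and $wU^2=\half\ell_3^2$.

Let $K$ be the Killing form. The formula for the Ricci tensor of a unimodular group \cite[7.38]{Bes} reduces here to
\[
\Ric(X,X)=-\half K(X,X)-\half\sum_{i=1,2}g([X,e_i],[X,e_i])+\half\ell_3^2\,g(X,e_3)^2 .
\]
The last term equals $w\,g(X,u)^2$. By (\ref{fe}) the first two therefore add up to $\sum_{i=1,2}F(X,e_i)^2$. For $X=e_3$ this says
\[
-\half(\ell_1-\ell_2)^2=F(e_3,e_1)^2+F(e_3,e_2)^2 ,
\]
so $\ell_1=\ell_2$ and $F(u,\cdot)=0$. The $(e_3,e_i)$ components then give $\ell_i\ell_3\,g(e_i,e_3)=0$ for $i=1,2$. Thus $\mathrm{ad}\,e_3$ rotates $e_1,e_2$ and annihilates their orthogonal complement, and $u$ is again a Killing field.

\section{Solutions with a G\"odel-type metric}

Finally we fix the metric (\ref{gt}) and let $u,\rho,p,q,F$ be arbitrary smooth fields on a connected open set, with $w>0$. We allow $q=0$ and assume no symmetry. We show the following.

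\medskip\noindent
\emph{Eqs.~(\ref{fe}) have a solution if and only if $3\mu^2+4k>0$. For $\mu^2+2k\ge0$ the solutions are $u=\partial_t$, $w=\half\mu^2$, $p=-\half k$ and
\begin{equation}\label{nn}
F=\sqrt{k+\half\mu^2}\;(\cos\chi\;\theta^1\wedge\theta^2+\sin\chi\;dz\wedge\vartheta),
\end{equation}
where either $\sin\chi\equiv0$, or $\chi=\chi_0-\mu z$ and $q=0$. In the remaining range, which for $k=-1$ is $\frac43<\mu^2<2$, they are
\begin{equation}\label{wave}
\begin{gathered}
u\parallel\partial_t\pm\frac{2-\mu^2}{2(\mu^2-1)}\,\partial_z,\qquad w=\tfrac32\mu^2-2,\qquad p=\tfrac14\mu^2,\qquad q=0,\\
F=\frac{\sqrt{(\mu^2-1)(2-\mu^2)}}{\mu}\;(\vartheta\pm dz)\wedge\mathrm{Re}\,[\,e^{i\chi}(\theta^1+i\theta^2)\,],\qquad\chi=\chi_0+\phi-\frac{t\pm z}{\mu},
\end{gathered}
\end{equation}
in the coordinates (\ref{pol}). Here $\chi_0$ is a constant.}

\medskip
The two alternatives in (\ref{nn}) were noticed in \cite{RGT}; see also \cite{RT}. Eq.~(\ref{wave}), which we have not met elsewhere, describes a circularly polarized wave running along the rotation axis, with the fluid streaming the opposite way. For $\frac43<\mu^2<2$ it makes the scalar field of \cite{RT} unnecessary.

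By (\ref{ric}),
\[
\Ric=P\vartheta^2+Q\,dz^2-Q\,g,\qquad P=\mu^2+k,\quad Q=-k-\half\mu^2 .
\]
Evaluating (\ref{fe}) on a null vector orthogonal to $\partial_z$ gives $P>0$. The tensor
\[
W=P\vartheta^2+Q\,dz^2-w\,u\otimes u
\]
must equal $F_{ac}F_b{}^c+(\kappa+Q)g_{ab}$. It annihilates a nonzero vector in the $12$-plane, namely one orthogonal to $u$.

Work at one point. If $F$ is non-null, $F_{ac}F_b{}^c$ has the eigenvalue $-E^2$ on a timelike plane and $B^2$ on the orthogonal plane, so $W$ has rank two. If $F$ is null or zero, $F_{ac}F_b{}^c$ is the square of a null or zero covector. Then $\kappa=-Q$ and $W$ has rank at most one. For $Q\ne0$ it follows that $u$ lies in the plane $\Pi$ spanned by $\partial_t$ and $\partial_z$, since otherwise $W$ would have rank three. For $Q=0$ the direction $z$ does not appear in $W$, and we can rotate the spatial frame at the point so that the same holds. Thus $W$ vanishes on $\Pi^\perp$.

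If $F$ is non-null, then $W=b^2(\vartheta^2-dz^2)$ with $b^2=E^2+B^2>0$, and
\[
w\,u\otimes u=(P-b^2)\vartheta^2+(Q+b^2)dz^2 .
\]
Since $u$ is timelike, $Q=-b^2<0$, $u=\partial_t$ and $w=P+Q$.

If $F$ is null or zero, then $W=\epsilon\,(\vartheta\pm dz)^2$ with $\epsilon\ge0$. The condition that $w\,u\otimes u$ have rank one gives
\begin{equation}\label{eps}
\epsilon=\frac{PQ}{P+Q},\qquad w\,u\otimes u=\frac{(P\vartheta\mp Q\,dz)^2}{P+Q},\qquad w=P-Q=\half(3\mu^2+4k).
\end{equation}
This requires $Q\ge0$ and $3\mu^2+4k>0$. The sign of $Q$ therefore fixes the type of $F$ everywhere. If $Q\le0$ the inequality $3\mu^2+4k>0$ is automatic, and $Q=0$ gives $F=0$ and G\"odel's solution. It remains to impose Maxwell's equations.

For $Q<0$ we have $F=B\,\theta^1\wedge\theta^2+E\,dz\wedge\vartheta$ with $B+iE=be^{i\chi}$. Maxwell's equations say that $E$ and $B$ depend only on $z$, with $B'=\mu E$ and $q=E'+\mu B$. That is,
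\[
(\chi'+\mu)\sin\chi=0,\qquad q=b\,(\chi'+\mu)\cos\chi .
\]
The set where $\chi'=-\mu$ is closed. It is also open, since near any of its points the zeros of $\sin\chi$ are isolated in $z$. So either $\chi'=-\mu$ everywhere or $\sin\chi\equiv0$. This gives (\ref{nn}).

For $Q>0$, Eq.~(\ref{eps}) shows that $u$ is a unit Killing field, and that $w$ and $p=\half w+Q$ are constant. The stress tensor of the fluid is then conserved by itself, so $q\,F(\cdot,u)=0$. A null field annihilates no timelike vector, so $q=0$. Put $n=\vartheta\pm dz$ and $m=\theta^1+i\theta^2$. Then $F=\sqrt\epsilon\,\mathrm{Re}\,(e^{i\chi}n\wedge m)$ for some function $\chi$, and the source-free Maxwell equations are $d(e^{i\chi}n\wedge m)=0$.

Let $\omega$ be the connection form of the surface, so that $dm=i\omega\wedge m$ and $d\omega=k\,\theta^1\wedge\theta^2$. Since $dn\wedge m=0$, the equations become $(d\chi+\omega)\wedge n\wedge m=0$. As $d\chi+\omega$ is real, this means
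\[
d\chi+\omega=f\,n
\]
for some function $f$. Taking the exterior derivative and wedging with $n$ gives $f=k/\mu$. For this value $fn-\omega$ is closed, so $\chi$ exists and is unique up to a constant. In the coordinates (\ref{pol}) we have $\omega=-\cosh r\,d\phi$, and (\ref{wave}) follows. The field is regular on the axis, because $e^{i\phi}(dr+i\sinh r\,d\phi)$ is smooth at $r=0$.

\begin{thebibliography}{99}
\bibitem{God} K. G\"odel, Rev. Mod. Phys. \textbf{21} (1949) 447.
\bibitem{RG} A. E. Romano and C. Goebel, \emph{G\"odel-type space-time metrics}, arXiv:gr-qc/0208093.
\bibitem{SR} M. M. Som and A. K. Raychaudhuri, Proc. R. Soc. Lond. A \textbf{304} (1968) 81.
\bibitem{BB} A. Banerjee and S. Banerji, J. Phys. A \textbf{1} (1968) 188.
\bibitem{RGT} A. K. Raychaudhuri and S. N. Guha Thakurta, Phys. Rev. D \textbf{22} (1980) 802.
\bibitem{RT} M. J. Rebou\c cas and J. Tiomno, Phys. Rev. D \textbf{28} (1983) 1251.
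\bibitem{Oz65} I. Ozsv\'ath, J. Math. Phys. \textbf{6} (1965) 590.
\bibitem{FK} D. L. Farnsworth and R. P. Kerr, J. Math. Phys. \textbf{7} (1966) 1625.
\bibitem{AT} I. Anderson and C. Torre, \emph{Spacetime groups}, arXiv:1911.02380.
\bibitem{Oz67} I. Ozsv\'ath, J. Math. Phys. \textbf{8} (1967) 326.
\bibitem{MT} N. V. Mitskievich and G. A. Tsalakou, Class. Quantum Grav. \textbf{8} (1991) 209.
\bibitem{KH} P. Klep\'a\v c and J. Horsk\'y, \emph{Charged perfect fluid and scalar field coupled to gravity}, arXiv:gr-qc/0109043.
\bibitem{CN} J. Costa and J. Nat\'ario, \emph{Homogeneous cosmologies from the quasi-Maxwell formalism}, arXiv:gr-qc/0502003.
\bibitem{HT} S. A. Hartnoll and A. Tavanfar, Phys. Rev. D \textbf{83} (2011) 046003.
\bibitem{McT} R. G. McLenaghan and N. Tariq, J. Math. Phys. \textbf{16} (1975) 2306.
\bibitem{Mil} J. Milnor, Adv. Math. \textbf{21} (1976) 293.
\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds} (Springer, 1987).
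\end{thebibliography}

\end{document}
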